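\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Invariant sums of squares and polar representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sums of squares, group actions, polar representations, moment problems}
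\subjclass[2020]{14P10, 13A50, 22E46, 44A60}

\begin{abstract}
Let a compact group $G$ act linearly on a real vector space $V$. For finite $G$, Gatermann and Parrilo described the invariant sums of squares of all degrees by finitely many matrices over the ring of invariants. We prove that such a finite description exists if and only if $V$ is polar, that is, if and only if the identity component of $G$ has the orbits of the isotropy representation of a symmetric space. For every other representation, no polynomial matrix inequality valid on the orbit space certifies all invariant sums of squares, even when multipliers of bounded degree are allowed. We also answer a question of Cimpri\v c, Kuhlmann and Scheiderer: the invariant sums of squares on $V$ form a finitely generated preordering exactly when $G$ has the orbits of a product of full orthogonal groups. As an application, we determine when the positivity of an invariant linear functional can be tested by one localizing matrix on the orbit space.
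\end{abstract}

\maketitle

\section*{Introduction}

A decomposition into squares is the simplest proof that a polynomial is non-negative, and semidefinite programming has made it a practical one. When the polynomial has symmetries, one would like to search for such a proof on the orbit space, whose dimension may be far smaller than the number of variables. This paper asks when that can be done without loss, using a finite amount of data which is fixed once for all degrees.

Let a compact group $G$ act linearly on $V$, and let $S_0$ be the cone of $G$-invariant sums of squares in $\R[V]$. Procesi and Schwarz \cite{PS} proved that the orbit space is described by one polynomial matrix inequality. They also showed that the invariant sums of squares of \emph{rational} functions form a finitely generated preordering. For polynomials, and for finite $G$, Gatermann and Parrilo (\cite{GP}, Theorem 6.2) attached a matrix $\Pi_\omega$ over $\R[V]^G$ to each irreducible representation $\omega$. They showed that $S_0$ consists of the sums of elements $a^t\Pi_\omega a$, where $a$ is a vector of invariants. Cimpri\v c, Kuhlmann and Scheiderer \cite{CKS} extended the underlying decomposition to compact groups, where it involves infinitely many $\omega$. They observed that $S_0$ need not be finitely generated as a preordering, and asked for which representations it is (\cite{CKS}, Sect.~8, Question~3).

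Much of the later work concerns finite groups, in particular reflection groups; see \cite{DR} and the survey \cite{MRV}. For connected groups, particular invariants have been examined, such as the discriminants of symmetric spaces \cite{Go} and the isoparametric polynomials \cite{GT}. As far as we know, it has not been determined for which compact groups $S_0$ has a finite description.

Our main result (Theorem \ref{main}) settles this. Finitely many irreducible representations suffice for all invariant sums of squares if and only if $V$ is \emph{polar}, which means that some linear subspace meets all orbits orthogonally. This class contains the representations of finite groups, the adjoint representations, and the usual actions on symmetric, hermitian and rectangular matrices. It was classified by Dadok \cite{Da}, and it is known to behave well in convex algebraic geometry \cite{KS,BKM}. Outside this class, finiteness fails in a strong sense: whatever valid matrix inequality one chooses on the orbit space, the elements of $S_0$ need multipliers of unbounded degree. Our second result (Theorem \ref{fg}) answers the question from \cite{CKS} for all linear representations. The preordering $S_0$ is finitely generated if and only if $G$ acts transitively on the product of the unit spheres of the non-trivial irreducible summands of $V$.

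After the preliminaries in Sect.~1, both theorems are stated in Sect.~2. In Sect.~3 we show that one suitably chosen scalar identity forces an identity of matrices. The device of prescribing many real zeros, in order to control all decompositions into squares, goes back to Hilbert. Theorem \ref{fg} follows quickly. Sect.~4 treats non-polar representations. Here the Kempf--Ness theorem turns a finite description of $S_0$ into a uniform Lipschitz bound along curves orthogonal to the orbits, and the holonomy of such curves violates the bound.

The polar case takes up Sections 5 and 6. It cannot be reduced to the Weyl group, since an invariant which is a square on a Cartan subspace need not be a sum of squares (Example \ref{so5}). We use a restriction theorem for covariants in the line of \cite{Br,Od,KNV}, and a result of Yuncken \cite{Yu} on the asymptotic orthogonality of isotypic components. With these we split each large representation into almost orthogonal pieces that belong to smaller groups. An induction over pairs of subgroups then removes the error caused by the lack of exact orthogonality. Sect.~7 contains the application to moment problems. We end with examples and some open questions.

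\section{Notation and preliminaries}

\begin{lab}
Throughout, $G$ is a compact Lie group with Lie algebra $\fg$ and identity component $G^0$. A \emph{module} is a finite-dimensional real representation with an invariant inner product, and a \emph{type} is an isomorphism class of irreducible modules. We fix a module $V$ and put $A=\R[V]^G$. The Reynolds operator $\rho\colon\R[V]\to A$ is averaging over $G$, and
$$S_0:=A\cap\Sigma\R[V]^2=\rho\bigl(\Sigma\R[V]^2\bigr)$$
(\cite{CKS}, Sect.~3). A polynomial, or a symmetric matrix of polynomials, is \emph{psd} if it is positive semidefinite at each point of $V$. Note that $0\le f\le f'$ on $V$ implies $\deg f\le\deg f'$. For a symmetric $m\times m$ matrix $\Pi$ over $A$, we write $\Sigma(\Pi)$ for the set of finite sums of elements $a^t\Pi a$ with $a\in A^m$.
\end{lab}

\begin{lab}
A \emph{covariant} with values in a module $E$ is an equivariant polynomial map $V\to E$. These form a finitely generated $A$-module $\Mor(V,E)$. Each isotypic component $\R[V]_\omega$ is a finitely generated $A$-module as well. Its elements are the \emph{semi-invariants} of type $\omega$. For a set $F$ of types let $\R[V]_F=\bigoplus_{\omega\in F}\R[V]_\omega$. The next lemma is the Gram matrix argument of \cite{GP} and \cite{CKS}.
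\end{lab}

\begin{lem}\label{gram}
For $f\in A$ and a set $F$ of types, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is a sum of squares of elements of $\R[V]_F$;
\item[(ii)] $f=|\phi|^2$ for a covariant $\phi$ with values in a module whose types lie in $F$;
\item[(iii)] $f$ is a sum of squares of semi-invariants whose types lie in $F$.
\end{itemize}
\end{lem}

\begin{proof}
Assume (i). There are a finite-dimensional $G$-stable subspace $E\subset\R[V]_F$ and a psd quadratic form $\gamma$ on $E^*$ with $f(x)=\gamma(\mathrm{ev}_x)$. By averaging we can make $\gamma$ invariant. Let $\phi(x)$ be the class of $\mathrm{ev}_x$ in $E^*/\ker\gamma$. This gives (ii). For (iii), write $\phi$ in an orthonormal basis adapted to a decomposition into irreducibles. Clearly (iii) implies (i).
\end{proof}

\begin{lab}\label{polar}
For $x\in V$ let $\nu_x=(\fg x)^\perp$. This subspace contains $x$. It meets every orbit, since it contains the points of the orbit nearest to $x$. The principal points form a dense open subset of $V$, which is a smooth fibre bundle over its orbit space. If $x$ is principal, then $\dim\nu_x=\dim A$, and the stabilizer $G_x$ acts trivially on $\nu_x$.

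A \emph{section} is a linear subspace $\fa\subset V$ which meets every orbit and satisfies $\ip{\xi y}{z}=0$ for all $\xi\in\fg$ and $y,z\in\fa$. The module $V$ is \emph{polar} if it has a section. In this case the sections are the spaces $\nu_x$ with $x$ principal. Polarity depends only on $G^0$. We use three facts.
\begin{itemize}
\item[(a)] If $\dim A\le2$ then $V$ is polar. Indeed, for principal $x$ the space $\nu_x$ is spanned by $x$ and at most one more vector $y$, and $\ip{\xi x}{y}=0$.
\item[(b)] If $\fa$ is a section, restriction is an isomorphism $A\to\R[\fa]^W$, where $W=N_G(\fa)/Z_G(\fa)$ is a finite group \cite{DK,PT}.
\item[(c)] If $G$ is connected and $V$ is polar, there is a real reductive Lie algebra with Cartan decomposition $\mathfrak k\oplus\fp$, and an isometry $V\cong\fp$, under which the $G$-orbits become the orbits of the connected compact group $K=\exp(\mathrm{ad}\,\mathfrak k)$ (\cite{Da}, Proposition 6).
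\end{itemize}
\end{lab}

\begin{lem}\label{kn}
Let $x\in V$ and $y\in\nu_x$, and put $v=x+iy$. The orbit $G_\C v$ is closed, and the stabilizer of $v$ in $G_\C$ is the complexification of $G_x\cap G_y$. For every module $E$, the values $\phi(v)$ with $\phi\in\Mor(V,E)$ span $E^{G_x\cap G_y}\otimes\C$.
\end{lem}

\begin{proof}
The hypothesis says that $v$ is orthogonal to $\fg_\C v$ for the hermitian inner product. So the assertions on the orbit and the stabilizer are the Kempf--Ness theorem \cite{KN}. Every vector $e\in E\otimes\C$ fixed by the stabilizer defines a morphism $gv\mapsto ge$ on the closed orbit. Extend it to a polynomial map on $V\otimes\C$ and average over $G$. The result is a complex linear combination of covariants with value $e$ at $v$.
\end{proof}

\section{Finiteness properties of invariant sums of squares}

\begin{thm}\label{main}
For a representation $V$ of a compact group $G$, the following are equivalent:
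\begin{itemize}
\item[(i)] $V$ is polar;
\item[(ii)] there is a finite set $F$ of types such that every $f\in S_0$ is a sum of squares of semi-invariants whose types lie in $F$;
\item[(iii)] $S_0=\Sigma(\Pi)$ for some symmetric matrix $\Pi$ over $A$;
\item[(iv)] there are a finitely generated preordering $Q$ of $A$ and $0\ne h\in A$ with $h^2S_0\subset Q\subset S_0$;
\item[(v)] there are a psd matrix $\Pi$ over $A$ and an integer $e$ such that, for every $f\in S_0$, some psd $h\in A$ with $h\ne0$ and $\deg h\le e$ satisfies $hf\in\Sigma(\Pi)$.
\end{itemize}
\end{thm}

By \cite{PS}, condition (iv) holds for every $V$ if the denominator $h$ is allowed to depend on the element of $S_0$. Without any denominator the answer is as follows.

\begin{thm}\label{fg}
For a representation $V$ of a compact group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $S_0$ is finitely generated as a preordering of $A$;
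\item[(ii)] $S_0$ is contained in a preordering of $A$ generated by finitely many psd elements;
\item[(iii)] $V$ is an orthogonal sum of submodules $V_0\oplus V_1\oplus\dots\oplus V_r$, where $G$ acts trivially on $V_0$ and transitively on the product of the unit spheres of $V_1,\dots,V_r$.
\end{itemize}
In this case $S_0$ is generated by $|x_1|^2,\dots,|x_r|^2$, where $x_i$ is the component of $x$ in $V_i$.
\end{thm}

\begin{lab}\label{formal}
We first dispose of the formal implications in Theorem \ref{main}. Assume (ii). For each $\omega\in F$ choose generators $\phi_i$ of the module of covariants with values in $\omega$, and let $\Pi_\omega=(\ip{\phi_i}{\phi_j})$. By Lemma \ref{gram}, the block sum of the $\Pi_\omega$ satisfies (iii).

Let $\Pi$ be any psd matrix over $A$. Diagonalizing it over the field of fractions gives an identity
\begin{equation}\label{diag}
\delta^2\,\Pi=\sum\nolimits_j q_j\,w_jw_j^t
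\end{equation}
with $0\ne\delta\in A$, non-zero psd $q_j\in A$, and vectors $w_j$ over $A$. By Artin's theorem, $u_j^2q_j$ is a sum of squares for some $0\ne u_j\in\R[V]$. Then $r_j=\rho(u_j^2)\ne0$ and $r_jq_j$ lie in $S_0$, and hence so does $r_j^2q_j$. A matrix $\Pi$ as in (iii) is psd. So (iii) implies (iv), with $Q$ generated by the $r_j^2q_j$ and $h=\delta\prod r_j$. Finally, (iv) implies (v) with a diagonal matrix.

It remains to prove (v) $\Rightarrow$ (i), which is done in Sect.~4, and (i) $\Rightarrow$ (ii), which is done in Sections 5 and 6.
\end{lab}

\section{From scalar identities to matrix identities}

In this section we fix non-zero psd elements $q_1,\dots,q_s\in A$. We put $q=q_1\cdots q_s$ and $Q=\sum_jq_j\,\Sigma A^2$.

\begin{prop}\label{rigid}
Assume $\dim A\ge2$. Given $m$ and $d$, there is a vector $c\in A^m$ with the following property. If $\Gamma$ is a symmetric $m\times m$ matrix over $A$ with entries of degree $\le d$, and if $c^t\Gamma c\in Q$, then $\Gamma$ is a finite sum of matrices $q_j\,ww^t$ with $w\in A^m$.
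\end{prop}

\begin{lab}\label{testpair}
Two invariants $a,b$ of the same degree $n$ form a \emph{test pair} if
\begin{itemize}
\item[(1)] their leading forms are coprime in $\R[V]$, and
\item[(2)] every $p\in\R[V]$ which vanishes on $\{x\in V: a(x)=b(x)=0,\ q(x)\ne0\}$ lies in the ideal $(a,b)$.
\end{itemize}
An invariant $p$ as in (2) can then be written $p=au+bv$ with $u,v\in A$ of degree at most $\deg p-n$. Indeed, as long as the leading forms of $au$ and $bv$ cancel, (1) allows us to lower the degrees by subtracting a multiple of $(b,-a)$ from $(u,v)$. Afterwards we apply $\rho$.
\end{lab}

\begin{lem}\label{exist}
Assume that $\dim A\ge3$, or that $G$ is finite and $\dim V=2$. Then there are test pairs of arbitrarily large degree.
\end{lem}

\begin{proof}
Let $\dim A\ge3$. The form $|x|^2$ is irreducible. Since $A\ne\R[|x|^2]$, there is a homogeneous invariant $p$ of positive degree which is not divisible by it. Let $n$ be a large multiple of $2\deg p$, so that the space $A_{\le n}$ generates $A$. Condition (1) is Zariski open on $A_{\le n}\times A_{\le n}$, and it holds for suitable powers of $|x|^2$ and $p$.

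The morphism from $V\otimes\C$ to affine space given by a basis of $A_{\le n}$ has an image of dimension $\ge3$. By Bertini's theorem (\cite{Jo}, Sect.~6), the preimage of a general affine subspace of codimension two is smooth and irreducible. So $(a,b)$ is a prime ideal of $\C[V]$ for all pairs in a dense Zariski open set. On the other hand, consider the pairs having a common real zero at which $q\ne0$ and $da$, $db$ are independent. They form a non-empty open set for the euclidean topology. Choose a pair in all three sets. The real zeros with $q\ne0$ are then Zariski dense in the irreducible variety $a=b=0$, which gives (2).

In the second case we may assume that $G$ acts faithfully. Take $a=\prod_{i=1}^r\prod_{g\in G}\ell_i\circ g$ and $b=\prod_{i=1}^r\prod_{g\in G}\ell_i'\circ g$, where $\ell_i,\ell_i'$ are general affine-linear polynomials. No line of $a=0$ is parallel to a line of $b=0$. The two curves meet transversally, in real points at which $q\ne0$. This gives (1) and (2).
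\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
If $\dim A=2$, we can replace $(G,V)$ by $(W,\fa)$, by \ref{polar}(a) and (b). So Lemma \ref{exist} applies. Every element of $Q$ has the form $[z,z]$, where $z\in A^r$ and $[u,v]=\sum_{k=1}^r q_{j(k)}u_kv_k$, for some $r$ and some indices $j(k)$. By induction on $m$ we construct $c$ with two properties:
\begin{itemize}
\item[(a)] if $\sum p_ic_i=0$ and $\deg p_i\le d$, then all $p_i$ are zero;
\item[(b)] if $\Gamma$ has entries of degree $\le d$ and $c^t\Gamma c=[z,z]$ for any such bracket, then $z=\sum c_iu_i$ with $u_i\in A^r$ and $[u_i,u_l]=\Gamma_{il}$.
\end{itemize}
Property (b) implies the proposition.

For $m=1$ take $c=1$. Let $m>1$, and let $(c_2',\dots,c_m')$ have the two properties for $m-1$. Put $d'=d+2\max\deg c_i'$, choose a test pair $a,b$ of degree $n>d'$, and set
$$c=(a,\,bc_2',\dots,bc_m').$$
In a relation as in (a), $b$ divides $p_1$. Hence $p_1=0$, and (a) follows by induction. In the situation of (b) we have
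$$[z,z]=\Gamma_{11}a^2+2\gamma_1ab+\gamma_2b^2,\qquad
\gamma_1=\sum_{i\ge2}\Gamma_{1i}c_i',\quad \gamma_2=\sum_{i,l\ge2}\Gamma_{il}c_i'c_l'.$$
So each $z_k$ vanishes on the set in \ref{testpair}(2), and $\deg(q_{j(k)}z_k^2)\le2n+d'$. By \ref{testpair} we can write $z=au_1+bv$, where $[u_1,u_1]$, $[u_1,v]$ and $[v,v]$ have degree $\le d'$. Since $a$ and $b$ are coprime, there is no non-trivial linear relation between $a^2$, $ab$, $b^2$ with coefficients of degree $<n$. Therefore
$$[u_1,u_1]=\Gamma_{11},\qquad[u_1,v]=\gamma_1,\qquad[v,v]=\gamma_2 .$$
By induction, $v=\sum_{i\ge2}c_i'u_i$ with $[u_i,u_l]=\Gamma_{il}$ for $i,l\ge2$. The middle identity now reads $\sum_{i\ge2}c_i'\,([u_1,u_i]-\Gamma_{1i})=0$. We have $\deg[u_1,u_i]\le d$, since $[u_1,u_i]^2\le\Gamma_{11}\Gamma_{ii}$. So (a) for $m-1$ gives $[u_1,u_i]=\Gamma_{1i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
Clearly (i) implies (ii). Assume (ii). If $\dim A\le1$, then $\dim V\le1$ or $G$ is transitive on the unit sphere, so (iii) holds. Let $\dim A\ge2$, and choose the $q_j$ so that $S_0\subset Q$. Put $V_0=V^G$, and split its orthogonal complement into orthogonal irreducible summands $V_1,\dots,V_r$.

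Let $f\in A$ be homogeneous of degree $n>0$ in $x_1$. Both $x_1$ and the partial gradient $\nabla_1f$ are covariants with values in $V_1$, and $\ip{x_1}{\nabla_1f}=nf$. Their Gram matrix $\Gamma$ satisfies $\Sigma(\Gamma)\subset S_0\subset Q$. So Proposition \ref{rigid} yields invariants $u_k,v_k$ with
$$|x_1|^2=\sum\nolimits_k q_{j(k)}u_k^2,\qquad nf=\sum\nolimits_k q_{j(k)}u_kv_k .$$
Suppose $u_k\ne0$. From $0\le q_{j(k)}u_k^2\le|x_1|^2$ we see that $q_{j(k)}u_k^2$ is an invariant quadratic form on $V_1$, hence a multiple of $|x_1|^2$. As $V_1$ has no non-zero invariant linear form, $u_k$ is constant. So $q_{j(k)}$ is a multiple of $|x_1|^2$. It follows that $|x_1|^2$ divides $f$. The same holds for $x_2,\dots,x_r$. By induction on the degree, $A$ is generated by $\R[V_0]$ and the $|x_i|^2$. Since invariants separate orbits, (iii) follows.

Assume (iii), and let $f\in S_0$. Choose unit vectors $e_i\in V_i$. Then $f(x_0+\sum t_ie_i)$ is a sum of squares which is even in each $t_i$. Averaging over the sign changes writes it as $\sum_{I\subset\{1,\dots,r\}}\sigma_I\prod_{i\in I}t_i^2$, where each $\sigma_I$ is a sum of squares of polynomials in $x_0,t_1^2,\dots,t_r^2$. Substituting $|x_i|^2$ for $t_i^2$ proves (i) and the last assertion.
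\end{proof}

\section{The non-polar case}

A piecewise smooth path $x(t)$ is called \emph{horizontal} if $x'(t)\in\nu_{x(t)}$ for all $t$. The first lemma expresses the classical link between polarity and the integrability of the distribution $\nu$ (compare \cite{PT}).

\begin{lem}\label{holonomy}
Assume that $V$ is not polar. Let $x_0$ be a principal point with stabilizer $H$, let $\Omega$ be a neighbourhood of $x_0$ in $V^H$ consisting of principal points, and let $\varepsilon>0$. Then there are
\begin{itemize}
\item[(a)] a horizontal path in $\Omega$ of length $<\varepsilon$ from $x_0$ to a point $gx_0$, where $g\in N_G(H)$;
\item[(b)] a module $E$ and a unit vector $v\in E^H$ with $|g^{-1}v-v|\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
All points of $\Omega$ have stabilizer $H$. Since $\nu_{x_0}$ is not a section, there are $y,z\in\nu_{x_0}$ and $\xi\in\fg$ with $\ip{\xi y}{z}\ne0$. Let $\eta,\zeta$ be horizontal lifts of two commuting local vector fields on the orbit space, with $\eta(x_0)=y$ and $\zeta(x_0)=z$. They are tangent to $V^H$. Differentiating the identities $\ip{\eta}{\xi x}=\ip{\zeta}{\xi x}=0$ gives
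$$\ip{[\eta,\zeta](x_0)}{\xi x_0}=-2\ip{\xi y}{z}\ne0 .$$
Follow the flows of $\eta,\zeta,-\eta,-\zeta$ for a short time each. This gives a short horizontal path which is closed in the orbit space, but not in $V$. Its end point $gx_0$ has stabilizer $H$, so $g\in N_G(H)$ and $g\notin H$.

Let $G$ act on $L^2(G)$ by right translation. A right $H$-invariant function $u$ of norm one, supported close to $H$, satisfies $|g^{-1}u-u|=\sqrt2$. Let $E$ be a sufficiently large finite sum of isotypic components of $L^2(G)$, and let $v$ be the normalized projection of $u$ to $E$.
\end{proof}

\begin{lab}
We now prove (v) $\Rightarrow$ (i) in Theorem \ref{main}. Suppose that (v) holds and that $V$ is not polar. Then $\dim A\ge3$. By \eqref{diag}, after increasing $e$, we can replace $\Sigma(\Pi)$ by a cone $Q=\sum_jq_j\Sigma A^2$ as in Sect.~3.

Choose a finite set $X$ of principal points, at which all $q_j$ are positive, such that no non-zero polynomial of degree $\le e$ vanishes on $X$. We normalize all multipliers $h$ by $\max_Xh=1$. They then lie in a bounded set of polynomials. So there are $n\in\mathbb N$ and constants $C_0,C_1>0$, independent of $h$, with
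$$q_j\ge C_0^2\ \text{ on }X,\qquad h(x)q_j(x)\le C_1^2(1+|x|)^{2n}\ \text{ on }V .$$
For each $x_0\in X$ fix a bounded open neighbourhood $\Omega$ as in Lemma \ref{holonomy}.

\emph{Step 1.} Let $E$ be any module, and let $\phi_1,\dots,\phi_m$ generate $\Mor(V,E)$. Take $c$ from Proposition \ref{rigid}, for $d=e+2\max\deg\phi_i$, and let $h$ be a multiplier for $|\sum c_i\phi_i|^2\in S_0$. The proposition gives invariants $w_{ki}$ with
$$h\,\ip{\phi_i}{\phi_l}=\sum\nolimits_{k=1}^r q_{j(k)}\,w_{ki}w_{kl}\qquad(1\le i,l\le m).$$
For $x\in V$ the vectors $\phi_i(x)$ span $E^{G_x}$, by Lemma \ref{kn}. The last identity shows that there is a well-defined linear map
$$\Theta(x)\colon E^{G_x}\to\R^r,\qquad\Theta(x)\,\phi_i(x)=\bigl(q_{j(k)}(x)\,w_{ki}(x)\bigr)_k,$$
and that
\begin{equation}\label{bounds}
h(x)\min_jq_j(x)\,|v|^2\ \le\ |\Theta(x)v|^2\ \le\ C_1^2(1+|x|)^{2n}|v|^2 .
\end{equation}
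Since the $q_jw_{ki}$ are invariant, we have $\Theta(gx)=\Theta(x)\,g^{-1}$ for $g\in G$.

\emph{Step 2.} Let $x_0\in X$ and $H=G_{x_0}$. On $\Omega$, the map $\Theta$ is smooth with values in $\mathrm{Hom}(E^H,\R^r)$. We claim that its derivative in horizontal unit directions is bounded in operator norm by a constant $C_2$ which does not depend on $E$.

Let $x\in\Omega$, and let $y\in\nu_x$ be a unit vector. The line $x+ty$ lies in $V^H$. For all but finitely many real $t$, the vectors $\phi_i(x+ty)$ span $E^H$. For these $t$, the map $\Theta(x+ty)$ agrees with a rational function $\tau(t)$, and each $\tau(t)\,\phi_i(x+ty)$ is a polynomial in $t$.

Now let $t$ be non-real. The real part $x'$ and the imaginary part $y'$ of $x+ty$ satisfy $y'\in\nu_{x'}$ and $G_{x'}\cap G_{y'}=G_x\cap G_y=H$. By Lemma \ref{kn}, the $\phi_i(x+ty)$ span $E^H\otimes\C$. So $\tau$ has no pole at $t$. By \eqref{bounds}, $\tau$ has no real pole either, and it is a polynomial of degree $\le n$. Markov's inequality gives
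$$\|\tau'(0)\|\le n^2\max_{-1\le t\le1}\|\tau(t)\|\le n^2C_1(2+|x|)^n,$$
which proves the claim.

\emph{Step 3.} Apply Lemma \ref{holonomy} at every point of $X$, with $\varepsilon=C_0/C_2$. Let $E$ be the sum of the resulting modules, and construct $h$ and $\Theta$ for this $E$. Choose $x_0\in X$ with $h(x_0)=1$, and let $g$ and $v$ belong to $x_0$. By \eqref{bounds} and Step~2,
$$C_0\le|\Theta(x_0)(g^{-1}v-v)|=|\Theta(gx_0)v-\Theta(x_0)v|<C_2\,\varepsilon=C_0 .$$
This contradiction completes the proof. \qed
\end{lab}

\section{Covariants of symmetric spaces}

\begin{lab}\label{setting}
We turn to (i) $\Rightarrow$ (ii) in Theorem \ref{main}. Each finitely generated $A$-submodule of $\R[V]$ lies in finitely many isotypic components. So by Lemma \ref{gram}, condition (ii) holds if and only if there is a finitely generated $A$-submodule $M\subset\R[V]$ such that every $f\in S_0$ is a sum of squares of elements of $M$. This property depends only on the subring $A$, hence only on the orbits. It passes from $G^0$ to $G$, because $\R[V]^{G^0}$ is finite over $A$. By \ref{polar}(c) we may therefore assume $G=K$ and $V=\fp$.

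We recall some standard facts (\cite{He}, Ch.~VII). Let $\fa\subset\fp$ be a Cartan subspace, with centralizer $H$ and normalizer $N$ in $K$. The group $W=N/H$ is finite. The letter $\alpha$ will denote a unit vector in $\fa$ normal to a root hyperplane $\alpha^\perp\subset\fa$. Let $K_\alpha$ be the centralizer of $\alpha^\perp$ in $K$, and write its centralizer in $\fp$ as an orthogonal sum $\alpha^\perp\oplus\fp_\alpha$. The group $K_\alpha^0$ is transitive on the unit sphere of $\fp_\alpha$, and the stabilizer of $\alpha$ in $K_\alpha$ is $H$. Thus $K_\alpha=K_\alpha^0H$, and there is $n_\alpha\in N\cap K_\alpha$ with $n_\alpha\alpha=-\alpha$. A point of $\fa$ has stabilizer $H$ if it lies on no root hyperplane, and $K_\alpha$ if it lies on $\alpha^\perp$ only. The groups $H^0$ and $K_\alpha^0$ together generate $K$.
\end{lab}

\begin{lab}\label{levels}
For a $K_\alpha$-module $E$ and $j\ge0$ put
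$$E_{\alpha,j}=\{\phi(\alpha):\ \phi\colon\fp_\alpha\to E\text{ is a $K_\alpha$-covariant, homogeneous of degree }j\}.$$
These subspaces of $E^H$ are respected by homomorphisms of $K_\alpha$-modules. Clearly $E_{\alpha,j}$ is contained in the $(-1)^j$-eigenspace of $n_\alpha$ on $E^H$. For fixed $E$ and large $j$ it equals this eigenspace. Indeed, by Lemma \ref{kn} every vector of $E^H$ is the value at $\alpha$ of a covariant of bounded degree. One keeps its homogeneous components of the right parity and multiplies them by powers of $|x|^2$.
\end{lab}

For adjoint representations, a criterion equivalent to the following one is proved in \cite{KNV}. See \cite{Br} and \cite{Od} for closely related results.

\begin{lem}\label{restrict}
Let $E$ be a $K$-module. An $N$-equivariant polynomial map $f\colon\fa\to E^H$ extends to a covariant $\fp\to E$ if and only if
$$\partial_\alpha^jf(x)\in E_{\alpha,j}\qquad\text{for all $\alpha$, all $j\ge0$ and all $x\in\alpha^\perp$.}$$
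\end{lem}

\begin{proof}
By Taylor expansion, the condition for $\alpha$ says that $f$ extends to a $K_\alpha$-covariant on $\alpha^\perp\oplus\fp_\alpha$. So it is necessary.

For the converse we complexify everything. Restriction embeds $M=\Mor(\fp,E)$ into the finitely generated $A$-module $M'$ of $N$-covariants $\fa\to E^H$. Let $x\in\fa$ lie on at most one root hyperplane, and let $\mathfrak m\subset A$ be its maximal ideal. By Lemma \ref{kn} the orbit of $x$ is closed. Its stabilizer is $H$ or $K_\alpha$, and a slice at $x$ is $\fa$ or $\alpha^\perp\oplus\fp_\alpha$, respectively. By Luna's slice theorem \cite{Lu}, restriction identifies the $\mathfrak m$-adic completion of $M$ with the completion at $x$ of the module of covariants of the stabilizer on the slice. So some element of the completion of $M$ has the same Taylor series on $\fa$ at $x$ as $f$. Elements of the completion of $M'$ are determined by this Taylor series. Hence $f$ lies in the completion of $M$, and by faithful flatness in the localization $M_{\mathfrak m}$.

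This holds for all $\mathfrak m$ outside a closed set of codimension $\ge2$. Since $A$ is a polynomial ring and $M$ is free over $A$ \cite{KR}, we get $f\in M$.
\end{proof}

\begin{lab}
We will argue by induction over a finite family of subgroups. Let $\cJ$ be the set of subgroups of $K$ generated by $H^0$ and some, possibly none, of the $K_\alpha^0$. They are connected. They are also closed, since a Lie algebra generated by algebraic Lie algebras is algebraic (\cite{Bo}, Sect.~7). The group $N$ permutes $\cJ$ by conjugation, and $H$ normalizes each member.

Let $\cL$ be the set of groups $JN'$, where $J\in\cJ$ and $N'$ is a group between $H$ and $N$ which normalizes $J$. The identity component of $JN'$ is $J$. Note that $K\in\cL$. For $L\in\cL$ we write $N_L=N\cap L$.
\end{lab}

\begin{dfn}
Let $L\in\cL$. A \emph{compression} of an $L$-module $E$ consists of an $L$-module $U$ and an $N_L$-equivariant linear isometric embedding $T\colon E^H\to U^H$ such that
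$$T(E_{\alpha,j})\subset U_{\alpha,j}\qquad\text{for all $j$ and all $\alpha$ with }K_\alpha\subset L.$$
A \emph{reduction} of $L$ is a choice of a compression for every $L$-module, such that only finitely many types occur in all the modules $U$ together. We denote a reduction by the same letter as its maps. The \emph{mixture} of reductions $T_1,\dots,T_r$ is the reduction $v\mapsto r^{-1/2}(T_1v,\dots,T_rv)$.
\end{dfn}

\begin{lem}\label{enough}
If $K$ has a reduction, then condition \textup{(ii)} of Theorem \ref{main} holds.
\end{lem}

\begin{proof}
Let $f\in S_0$, say $f=|\phi|^2$ with $\phi\in\Mor(\fp,E)$. Let $T\colon E^H\to U^H$ be the chosen compression. By Lemma \ref{restrict}, $T\circ\phi|_\fa$ extends to a covariant $\psi\colon\fp\to U$. The invariants $f$ and $|\psi|^2$ agree on $\fa$, hence everywhere. Now use Lemma \ref{gram}.
\end{proof}

The next lemma, and the idea of its proof, are due to Yuncken (\cite{Yu}, Sections 4 and 6).

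\begin{lem}\label{yuncken}
Let the compact Lie group $J$ be generated by two closed connected subgroups $J'$ and $J''$. Let $P'$ and $P''$ be the isotypic projections belonging to finite sets of types of $J'$ and $J''$, respectively. For each $\varepsilon>0$, we have $\|P'P''\|\le\varepsilon$ on all but finitely many irreducible $J$-modules.
\end{lem}

\begin{proof}
The operator $(P'P'')^r$ is given by a signed measure on $J$, which is the image of a continuous density under the multiplication map $(J'\times J'')^r\to J$. By the theorems of Baire and Sard, this map has a regular point for some $r$. It is analytic on a connected manifold, so it is then a submersion almost everywhere. Hence the measure is absolutely continuous, and $\|(P'P'')^r\|$ tends to zero by the Riemann--Lebesgue lemma. Finally $\|P'P''\|^{2r}=\|(P'P''P')^r\|\le\|(P'P'')^r\|$.
\end{proof}

\begin{lab}\label{smaller}
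Let $L\in\cL$ with $L^0\ne H^0$. Let $Y_L$ be the set of all $J\in\cJ$ with $J\subsetneq L^0$. For $J\in Y_L$ put
$$L_J=J\cdot\{n\in N_L: nJn^{-1}=J\}.$$
Then $L_J\in\cL$ and $\dim L_J<\dim L$. Moreover $N\cap L_J$ is the normalizer of $J$ in $N_L$.
\end{lab}

\begin{lem}\label{split}
Let $L$ be as in \ref{smaller}, and let $d\ge0$ and $\varepsilon>0$. There is a finite set $F$ of types of $L$ with the following property. Every $L$-module $E$ which contains no type from $F$ is a direct sum $\bigoplus_{J\in Y_L}E_J$, where $E_J$ is an $L_J$-submodule and
\begin{itemize}
\item[(1)] $nE_J=E_{nJn^{-1}}$ for $n\in N_L$;
\item[(2)] $|\ip v{v'}|\le\varepsilon|v||v'|$ for $v\in E_J$, $v'\in E_{J'}$ and $J\ne J'$;
\item[(3)] if $K_\alpha\subset L$ and $j\le d$, then $E_{\alpha,j}$ is the sum of the spaces $(E_J)_{\alpha,j}$ with $J\supset K_\alpha^0$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $\varepsilon\,|Y_L|<1$. In this proof $J,J',J''$ run through $Y_L\cup\{L^0\}$. We choose a set $F_J$ of types of each $J$, with isotypic projection $P_J$. For $J=H^0$ we take all types, so that $P_{H^0}=1$. For $J\ne H^0$ we choose finite sets, by induction on $\dim J$ and compatibly with conjugation by $N_L$, such that:
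\begin{itemize}
\item[(a)] if $J=K_\alpha^0$, then $F_J$ contains all types of polynomials of degree $\le d$ on $\fp_\alpha$;
\item[(b)] if $J$ is generated by $J',J''\subsetneq J$, then $\|P_{J'}P_{J''}(1-P_J)\|\le\varepsilon$ on every $J$-module.
\end{itemize}
In (b) neither $J'$ nor $J''$ equals $H^0$, so this is possible by Lemma \ref{yuncken}. Let $F$ consist of the types of $L$ on which $P_{L^0}\ne0$. This set is finite, since $L^0$ has finite index in $L$.

Let $E$ contain no type from $F$. Define
$$E_{\ge J}=\sum_{J'\supset J}P_{J'}E,\qquad E_{>J}=\sum_{J'\supsetneq J}P_{J'}E,\qquad E_J=E_{\ge J}\cap(E_{>J})^\perp .$$
These spaces are $J$-stable and are permuted by $N_L$, which gives (1). We have $E_{L^0}=0$. Descending induction shows $E_{\ge J}=\sum_{J'\supset J}E_{J'}$, and in particular $E=\sum_JE_J$. As a $J$-module, $E_J$ is a quotient of $P_JE$. Hence $E_J\subset P_JE$.

If $J'\subsetneq J''$, then $E_{J'}\perp E_{J''}$ by definition. If $J'$ and $J''$ are incomparable and generate $J$, then both $E_{J'}$ and $E_{J''}$ are orthogonal to $P_JE$, and (b) applies. This proves (2). By the choice of $\varepsilon$, the sum is therefore direct.

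By (a), a $K_\alpha$-covariant $\fp_\alpha\to E$ of degree $\le d$ takes its values in $P_{K_\alpha^0}E$. This space is contained in $\bigoplus_{J\supset K_\alpha^0}E_J$, which is a direct sum of $K_\alpha$-modules. This gives (3).
\end{proof}

\section{The polar case}

To compress a large $L$-module, we will compress its pieces $E_J$ by induction, and then place the results in multiples of one fixed $L$-module. The following lemma provides this module. Let $L$ be a compact Lie group, $X$ a finite disjoint union of homogeneous spaces of $L$, and $\cE$ an equivariant euclidean vector bundle on $X$. We write $\Sec(\cE)$ for the space of continuous sections whose translates span a finite-dimensional space. It is dense in the space of all continuous sections.

\begin{lem}\label{interp}
Let $Y\subset X$ be finite. Every finite subset of $\Sec(\cE)$ lies in a finite-dimensional $L$-stable subspace $\cU\subset\Sec(\cE)$ which has an invariant inner product with the following property. The adjoints $\iota_x\colon\cE_x\to\cU$ of the evaluation maps are, for $x\in Y$, isometric embeddings with pairwise orthogonal images.
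\end{lem}

\begin{proof}
For a continuous section $s$ let $\kappa_s=\int_L(ls)|_Y\otimes(ls)|_Y\,dl$. This is a symmetric operator on $\bigoplus_{y\in Y}\cE_y$. Let $\mathcal C$ be the convex cone generated by the $\kappa_s$ with $s\in\Sec(\cE)$. We claim that the identity lies in the relative interior of $\mathcal C$. By the separation theorem it suffices to prove the following. If $c$ is a symmetric operator with $\tr c\le0$, and if the quadratic form $\psi(s)=\tr(c\kappa_s)$ is non-negative on all continuous sections, then $\tr c=0$ and $\psi=0$.

Fix an invariant metric on $X$. Call $s$ small if the diameter of its support is less than all distances between distinct points of $Y$. For small $s$ only the diagonal blocks of $c$ contribute to $\psi(s)$. Averaging these blocks over $L$ gives
$$\psi(s)=\int_X\ip{\bar c(x)s(x)}{s(x)}\,dx,$$
where $dx$ is the invariant probability measure on each orbit, and $\bar c$ is an invariant field of symmetric operators with $\int_X\tr\bar c=\tr c$. From $\psi\ge0$ we get $\bar c\ge0$. Hence $\bar c=0$ and $\tr c=0$. So $\psi$ vanishes on small sections. These span all continuous sections, and the zeros of a non-negative quadratic form are a linear subspace. Thus $\psi=0$, which proves the claim.

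Consequently we can write $1=\sum_i\kappa_{s_i}$, where the finitely many $s_i\in\Sec(\cE)$ include non-zero multiples of the given sections. Let $\cU$ be spanned by the translates of the $s_i$. The tensor $\sum_i\int_Lls_i\otimes ls_i\,dl\in\cU\otimes\cU$ is invariant and positive definite. So it equals $\sum_ke_k\otimes e_k$ for an orthonormal basis $(e_k)$ of an invariant inner product on $\cU$. The identity $1=\sum_ke_k|_Y\otimes e_k|_Y$ is the assertion.
\end{proof}

The pieces $E_J$ are only almost orthogonal, whereas a compression must be exactly isometric. We therefore have to carry the inner products between different pieces through the reductions. This leads to the following notion.

\begin{dfn}
Let $L,L'\in\cL$. A \emph{datum} for $(L,L')$ is a pair $(D,\Lambda)$, where $D$ is a closed subgroup and $\Lambda$ is a non-empty finite subset of $L\times L'$. Let $T\colon E^H\to U^H$ and $T'\colon E'^H\to U'^H$ be compressions for $L$ and $L'$. A \emph{lift} of a $D$-invariant bilinear form $B$ on $E\times E'$ is a $D$-invariant bilinear form $\tilde B$ on $U\times U'$ with
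$$\tilde B(l\,Tv,\ l'\,T'v')=B(lv,\ l'v')\qquad\text{for }(l,l')\in\Lambda,\ v\in E^H,\ v'\in E'^H .$$
Two reductions of $L$ and $L'$ are \emph{linked} along $(D,\Lambda)$ if there is a constant $C$ such that, for all $E$ and $E'$, every such $B$ has a lift with $\|\tilde B\|\le C\|B\|$. Here and below, norms of forms and matrices are operator norms.
\end{dfn}

Linked reductions stay linked when either is replaced by a mixture containing it. So finitely many linking requirements can be met together as soon as each can be met separately.

\begin{prop}\label{link}
For all $L,L'\in\cL$ and every datum for $(L,L')$, there are reductions of $L$ and $L'$ which are linked along it.
\end{prop}

In particular $K$ has a reduction. By Lemma \ref{enough}, this proposition will complete the proof of Theorem \ref{main}.

\begin{lab}\label{config}
A \emph{configuration} for $L\in\cL$ is a finite family $(L_z)_{z\in Z}$ of subgroups of $L$ which belong to $\cL$. We put $X=\coprod_zL/L_z$, regard $z$ as the base point of $L/L_z$, and let $Y=N_L\cdot Z$. This is a finite subset of $X$.

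Suppose that a reduction $T_z$ of each $L_z$ is given. Let $\cE$ be the equivariant bundle on $X$ whose fibre at $z$ is the sum of the finitely many types used by $T_z$. Now let $E$ be an $L$-module with $L_z$-submodules $E_z$. Put $E_{lz}=lE_z$ for $l\in L$. For large $m$ we can regard the compression of $E_z$ as a map $T_z\colon E_z^H\to\cE_z^m$. For $y=nz\in Y$ with $n\in N_L$ we obtain a compression
$$T_y=nT_zn^{-1}\colon E_y^H\to\cE_y^m .$$
It does not depend on the choice of $n$, since $T_z$ commutes with $N\cap L_z$. We use primes for the corresponding objects belonging to $L'$.
\end{lab}

\begin{lem}\label{transfer}
Let configurations for $L$ and $L'$ and a datum $(D,\Lambda)$ be given. There is a finite list of data for the pairs $(L_z,L'_{z'})$ with the following property. If the reductions $T_z$, $T'_{z'}$ are linked along these data, then there are $D$-invariant elements $s_1,\dots,s_r\in\Sec(\cE)\otimes\Sec(\cE')$ and a constant $C$ such that the following holds.

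Let $E,E_z$ and $E',E'_{z'}$ be as in \ref{config}. Let $(B_{x,x'})_{(x,x')\in X\times X'}$ be a $D$-invariant family of bilinear forms on $E_x\times E'_{x'}$, all of norm $\le b$. Then there are $m\times m'$ matrices $M_p$ of norm $\le Cb$ such that $s=\sum_ps_p\otimes M_p$ satisfies
\begin{equation}\label{match}
\ip{s(ly,l'y')}{\ l\,T_yv\otimes l'\,T'_{y'}v'}=B_{ly,l'y'}(lv,l'v')
\end{equation}
for all $(l,l')\in\Lambda$, $y\in Y$, $y'\in Y'$, $v\in E_y^H$ and $v'\in E'^H_{y'}$.
\end{lem}

\begin{proof}
Enlarge $\Lambda$ by finitely many right translates by elements of $N_L\times N_{L'}$. Then it suffices to obtain \eqref{match} for $\zeta=(y,y')\in Z\times Z'$. Write $L_\zeta\subset L\times L'$ for the stabilizer of $\zeta$.

Group the finitely many points $\lambda\zeta$, with $\lambda\in\Lambda$, into $D$-orbits. In each orbit choose one such point $\lambda_0\zeta$. For every $\lambda\in\Lambda$ with $\lambda\zeta$ in this orbit, choose a factorization $\lambda=\delta\lambda_0\mu$ with $\delta\in D$ and $\mu\in L_\zeta$. The datum attached to the orbit consists of the group $\lambda_0^{-1}D\lambda_0\cap L_\zeta$ and the finite set of these elements $\mu$. This defines the list.

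The form $B_{\lambda_0\zeta}\circ\lambda_0$ is invariant under $\lambda_0^{-1}D\lambda_0\cap L_\zeta$. Take a lift, and move it back by $\lambda_0$. We obtain an element of the fibre of $\cE^m\boxtimes\cE'^{m'}$ at $\lambda_0\zeta$. It is fixed by the stabilizer of this point in $D$, and its norm is at most a constant times $b$. The factorizations $\lambda=\delta\lambda_0\mu$ show that every $D$-invariant section $s$ with these values at the chosen points satisfies \eqref{match}.

Let $R$ be the direct sum, over the chosen points, of the subspaces of the fibres of $\cE\boxtimes\cE'$ fixed by the stabilizers in $D$. The points lie on distinct compact orbits. So every element of $R$ extends to a continuous $D$-invariant section. The space $\Sec(\cE)\otimes\Sec(\cE')$ is dense, and it is stable under averaging over $D$. Hence its $D$-invariants map onto the finite-dimensional space $R$. Let $s_1,\dots,s_r$ be preimages of a basis of $R$.

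The prescribed values form an element of $R\otimes\R^{m\times m'}$. Let the $M_p$ be its coefficients in this basis. Each $M_p$ is a fixed linear combination of $m\times m'$ blocks of the prescribed values. So $\|M_p\|\le Cb$, with $C$ independent of $m$ and $m'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{link}]
We use induction on $3^{\dim L}+3^{\dim L'}$. Let $(D,\Lambda)$ be the datum. For a set $F$ of types, let $E(F)$ be the sum of the corresponding isotypic components of $E$. We first prove a one-sided statement.

\smallskip
$(*)$ \emph{There are a finite set $F$ of types of $L$ and reductions $T_1$ of $L$ and $T_1'$ of $L'$ with two properties. The map $T_1$ is the orthogonal sum of the identity of $E(F)^H$ and a compression of $E(F)^\perp$. The $D$-invariant forms on $E(F)^\perp\times E'$ have lifts, with a uniform bound on the ratio of norms.}
\smallskip

If $L^0=H^0$, then $H$ is normal of finite index in $L$. Let $F$ be the set of types of $L/H$. Then $E(F)^\perp$ has no non-zero $H$-fixed vector. We compress it to zero and lift all forms to zero. Any reduction $T_1'$ will do, and we take the reduction $T_2'$ obtained in Step~4.

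Now let $L^0\ne H^0$. We use the configuration $(L_J)_{J\in Z}$ from \ref{smaller}, where $Z$ represents the $N_L$-orbits in $Y_L$. The set $Y\subset X$ is then identified with $Y_L$, and the stabilizer of the point $J\in Y$ is $L_J$.

\emph{Step 1: The choices.} We apply Lemma \ref{transfer} twice:
\begin{itemize}
\item[(A)] to $(L,L)$, with this configuration on both sides, the diagonal subgroup, and the set $\{(1,1)\}$;
\item[(B)] to $(L,L')$ and $(D,\Lambda)$, where the configuration for $L'$ consists of $L'$ alone.
\end{itemize}
This produces finitely many data for pairs $(L_J,L_{J'})$ and $(L_J,L')$. The induction hypothesis covers all these pairs. Taking mixtures, we obtain reductions $T_J$ of the $L_J$ and $T_1'$ of $L'$ which are linked along all these data. This fixes the bundle $\cE$ and the tensors $s_p$ for (A) and (B).

By Lemma \ref{interp} we choose $\cU\subset\Sec(\cE)$ containing all factors from $\Sec(\cE)$ of these tensors. Note that $l\,\iota_x=\iota_{lx}\,l$ for $l\in L$. A tensor $s$ as in Lemma \ref{transfer} defines the bilinear form $\beta_s(u,u')=\ip s{u\otimes u'}$. In case (A) this is a form on $\cU^m\times\cU^m$, and
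$$\beta_s(\iota_xe,\ \iota_{x'}e')=\ip{s(x,x')}{e\otimes e'}.$$
The same holds in case (B), where $X'$ is a point and the second map $\iota$ is the identity. In both cases $\|\beta_s\|\le C'b$, with a constant $C'>0$ which is now fixed.

By \ref{levels} there is $d$ such that $\cU_{\alpha,j}$ is the full $(-1)^j$-eigenspace of $n_\alpha$ on $\cU^H$ whenever $j>d$ and $K_\alpha\subset L$. Put $\varepsilon=1/(2C')$. Finally we take $F$ from Lemma \ref{split}, for these $d$ and $\varepsilon$. None of the earlier choices depends on $F$.

\emph{Step 2: The compression.} Let $E$ contain no type from $F$, and let $E=\bigoplus_{J\in Y}E_J$ as in Lemma \ref{split}. For $v=\sum v_J\in E^H$ put
$$Tv=\sum_{J\in Y}\iota_J\,T_Jv_J\ \in(\cU^m)^H .$$
This map is $N_L$-equivariant. Let $K_\alpha\subset L$. For $j\le d$, the map $T$ sends $E_{\alpha,j}$ into $(\cU^m)_{\alpha,j}$ by \ref{split}(3), because $T_J$ is a compression and $\iota_J$ is $L_J$-equivariant. For $j>d$ it does so because it commutes with $n_\alpha$.

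By Lemma \ref{interp} we have $|Tv|^2=\sum_J|v_J|^2$. Define a family of forms for (A) as follows. If $(x,x')$ lies in the $L$-orbit of a pair of distinct points of $Y$, let $B_{x,x'}$ be the inner product of $E$, restricted to $E_x\times E_{x'}$. Otherwise let $B_{x,x'}=0$. This family is invariant, and its norms are at most $\varepsilon$ by \ref{split}(2). So we get an $L$-invariant form $\beta$ on $\cU^m$ with $\|\beta\|\le\frac12$ and
$$\beta(Tv,Tv)=\sum_{J\ne J'}\ip{v_J}{v_{J'}} .$$
Let $U$ be the space $\cU^m$ with the invariant positive definite quadratic form $|u|^2+\beta(u,u)$. Then $T\colon E^H\to U^H$ is isometric, so it is a compression. Only the types of $\cU$ occur in $U$. Together with the identity on the types in $F$, this defines the reduction $T_1$.

\emph{Step 3: The lifts.} Let $E$ be as in Step 2, and let $B$ be a $D$-invariant form on $E\times E'$. Apply (B) to the restrictions of $B$ to the spaces $E_x\times E'$, and sum \eqref{match} over $J\in Y$. This shows that $\beta_s$ is a lift of $B$. Its norm for the new inner product on $U$ is at most $\sqrt2\,C'\|B\|$. So $(*)$ is proved.

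\emph{Step 4: Conclusion.} Exchange the roles of $L$ and $L'$. We obtain a finite set $F'$ of types of $L'$ and reductions $T_2$, $T_2'$. Here $T_2'$ is the identity on the types in $F'$, and the forms on $E\times E'(F')^\perp$ have bounded lifts. Every $D$-invariant form $B$ on $E\times E'$ is the sum of its restrictions to
$$E(F)^\perp\times E',\qquad E(F)\times E'(F')^\perp,\qquad E(F)\times E'(F'),$$
each extended by zero. These are $D$-invariant and have norm $\le\|B\|$. The first lifts along $(T_1,T_1')$, and the second along $(T_2,T_2')$. The third is its own lift along $(T_1,T_2')$. Hence the mixture of $T_1,T_2$ and the mixture of $T_1',T_2'$ are linked along $(D,\Lambda)$.
\end{proof}

\section{Invariant linear functionals}

A linear functional $L$ on $\R[V]$ is invariant if and only if $L=L\circ\rho$, so it is determined by its restriction to $A$. The moment problems studied in \cite{CKS} involve conditions $L(p^2f_i)\ge0$ for all $p\in\R[V]$. These split into one condition for each type, hence in general into infinitely many. Theorem \ref{main} tells us when finitely many localizing conditions on the orbit space are enough.

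\begin{thm}\label{moment}
\textup{(a)} Let $V$ be polar. There is a psd matrix $\Pi$ over $A$ with the following property. Let $f_1,\dots,f_r\in A$ and $f_0=1$. An invariant functional $L$ is non-negative on the quadratic module generated by the $f_i$ in $\R[V]$ if and only if $L(f_i\,a^t\Pi a)\ge0$ for all $i$ and all vectors $a$ over $A$.

\textup{(b)} Let $V$ be non-polar, and let $\Pi$ be any psd matrix over $A$. There is an invariant functional $L$ which is non-negative on $\Sigma(\Pi)$ and satisfies $L(p^2)<0$ for some $p\in\R[V]$.
\end{thm}

\begin{proof}
(a) Take $\Pi$ with $\Sigma(\Pi)=S_0$, and use $L(p^2f_i)=L(\rho(p^2)f_i)$.

(b) We show that $\Sigma(\Pi)\cap A_{\le2d}$ is closed for every $d$. By the Cauchy--Schwarz inequality, the vectors $a$ with $\deg(a^t\Pi a)\le2d$ form a linear space, on which $\Pi a$ has bounded degree. Modulo $\ker\Pi$ this space therefore has a finite basis $a_1,\dots,a_n$. The set in question is the image of the cone of psd $n\times n$ matrices under the map $(c_{ij})\mapsto\sum c_{ij}\,a_i^t\Pi a_j$. No non-zero psd matrix lies in the kernel, so the image is closed.

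It follows that $\Sigma(\Pi)$ is closed for the finest locally convex topology on $A$ (see \cite{PSch}). By Theorem \ref{main} it does not contain $S_0$. So there is a functional $L_0$ on $A$ which is non-negative on $\Sigma(\Pi)$ and negative at some element of $S_0$. Take $L=L_0\circ\rho$.
\end{proof}

\section{Three examples}

\begin{example}\label{sym}
Let $G=SO(n)$ act on symmetric $n\times n$ matrices by conjugation. Here the types occurring in $(\R^n)^{\otimes n}$ suffice. To see this, let $\omega$ be an alternating tensor of norm one. For a symmetric matrix $X$, let $X_i$ be its action on the $i$-th tensor factor. For $p\in\R[t_1,\dots,t_n]$, the covariant $\phi_p(X)=p(X_1,\dots,X_n)\,\omega$ satisfies
$$|\phi_p(X)|^2=\frac1{n!}\sum_{\sigma\in S_n}p(t_{\sigma1},\dots,t_{\sigma n})^2,$$
where the $t_i$ are the eigenvalues of $X$. So every symmetric sum of squares in the eigenvalues is a sum of terms $|\phi_p|^2$. In particular this holds for every $f\in S_0$. By Theorem \ref{fg}, the preordering $S_0$ is nevertheless finitely generated only for $n\le2$.
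\end{example}

\begin{example}\label{so5}
The argument of the last example is not available for all polar representations. For the adjoint representation of $SO(5)$, the invariant which restricts to $(t_1^2-t_2^2)^2$ on a Cartan subalgebra is not a sum of squares (\cite{GT}, Sect.~3). So $S_0$ is strictly smaller than the corresponding cone for the Weyl group. By Theorem \ref{main} it is still of the form $\Sigma(\Pi)$, as it is for every compact Lie algebra.
\end{example}

\begin{example}
Let $V=U\oplus U\oplus U'$, where $G^0$ acts non-trivially on $U$. For $x=(x_1,x_2,x_3)$, the space $\nu_x$ contains $y=(x_1,0,0)$ and $z=(x_2,x_1,0)$. Since $\ip{\xi y}z=\ip{\xi x_1}{x_2}$ is non-zero for general $x$ and $\xi$, the module $V$ is not polar. So $S_0$ has no finite description for $O(n)$ acting on two or more vectors, or on two or more symmetric matrices, when $n\ge2$. For two vectors this happens although $A$ is a polynomial ring in three variables, and the orbit space is just the cone of psd $2\times2$ matrices.
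\end{example}

\section{Open questions}

1.\ The proof in Sect.~6 does not name the set $F$. Is there a description of a sufficient set of types in terms of the restricted root system?

2.\ For which polar representations does restriction to a section map $S_0$ onto the cone of $W$-invariant sums of squares? Compare Examples \ref{sym} and \ref{so5}.

3.\ We have treated linear representations only. Let $G$ act on a non-singular real affine variety whose set of real points is compact. Do finitely many types suffice if and only if all slice representations are polar?

4.\ Which non-polar representations admit a matrix $\Pi$ such that $S_0$ is the sum of the cones $\Sigma(\Pi^{\otimes n})$ for $n\ge0$?

\end{document}
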